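\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Schr\"odinger equations constrained in density]{Many-Body Schr\"odinger Equations with Normal and Oblique Constraints on the Density}
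\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $N$-body Schr\"odinger equation on the torus when its one-particle density is forced to follow a given positive function by a potential $(i-\kappa)w$, with $w$ real. For $\kappa=0$ the correction is normal to the constraint, and $w$ is the basic functional of geometric time-dependent density functional theory. We prove that the problem is locally well posed for every $\kappa\ge0$ and any number of interacting particles, Coulomb repulsion included. As a consequence, the functional is defined, on the whole time interval, near every positive density produced by smooth data. The sign condition is sharp: for $\kappa<0$, a generic initial state of finite regularity has no solution of that regularity.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the many-body Schr\"odinger equation when the one-particle density of the solution is prescribed in advance. Such problems are the basis of time-dependent density functional theory (TDDFT). In the standard theory of Runge and Gross \cite{RG} and van Leeuwen \cite{vL}, the density is enforced by a real potential. The original arguments use Taylor expansions in time, which break down for Coulomb singularities \cite{FLLS}. Existence and uniqueness of the real potential on the torus were recently proved by Lauritsen, Lewin and Oldenburg, for data analytic in space \cite{LLO1} and then in Sobolev spaces \cite{LLO2}.

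Canc\`es, Duez, van Gog, Lauritsen, Lewin and Toulouse \cite{C1,C2} proposed a different theory, \emph{geometric TDDFT}, in which the density is enforced by the smallest possible correction (see also \cite{C3}). They also introduced \emph{oblique} principles, which interpolate between the two theories. For the geometric principle, they prove existence and uniqueness in finite dimension \cite{C1}. In the continuum they prove uniqueness, for smooth interactions and corrections analytic in time \cite[Theorem 1]{C2}. The geometric Kohn--Sham equations, in which the constrained particles do not interact, are shown to be well posed on the torus in \cite{KS}.

The functionals of \cite{C2}, however, are defined through the \emph{interacting} constrained equation. To our knowledge, the existence of a solution to this equation in the continuum has remained open, as has the well-posedness of the oblique principles. Our purpose is to settle both questions for positive densities on the torus.

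\subsection{Outline of the paper}

\subsubsection*{The normal constraint}
For a function $f$ of one particle, we write $\wh f=\sum_{j=1}^Nf(x_j)$, and we let
\[
H_0=-\frac12\sum_{j=1}^N\Delta_{x_j}+\sum_{j<k}u(x_j-x_k).
\]
Given an external potential $V$, a density $\rho$, a state $\Psi_0$ and a number $\kappa\in\R$, we look for a wave function $\Psi$ and a real function $w$ such that
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&i\p_t\Psi=\big(H_0+\wh V+(i-\kappa)\wh w\big)\Psi,\qquad \Psi(0)=\Psi_0,\\
&\rho_{\Psi(t)}=\rho(t),\qquad t\ge0,
\end{aligned}
\right.
\end{equation}
where $\rho_\Psi$ is the one-particle density of $\Psi$. For the real scalar product, the vectors $\wh w\Psi$ form the normal space at $\Psi$ to the set of states with the same density. Hence, when $\kappa=0$, the velocity $\p_t\Psi$ is the closest one to $-i(H_0+\wh V)\Psi$ among those compatible with the constraint. The multiplier $w$ is then the functional $W[\Psi_0,V,\rho]$ of \cite{C2}.

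Differentiating the constraint in time gives
\begin{equation}\label{eq:mult}
2K_\Psi w=\p_t\rho+\dv J_\Psi,\qquad K_\Psi w=\rho_\Psi w+\int\rho^{(2)}_\Psi(\cdot,x')\,w(x')\,dx',
\end{equation}
where $J_\Psi$ is the current and $\rho_\Psi^{(2)}$ the two-particle density. In finite dimension, one assumes that $K_\Psi$ is invertible and \eqref{eq:main} becomes an ordinary differential equation. In the continuum, \eqref{eq:mult} shows that $w$ has two derivatives less than $\Psi$, so the correction has the same order as the Laplacian. Moreover, an interacting state is not described by orbitals, and it is not smooth when $u$ is singular.

\subsubsection*{Oblique constraints}
For $\kappa\neq0$, the correction is a fixed complex multiple of a real potential, which is the form in which we take the oblique principle. Standard TDDFT corresponds formally to $|\kappa|=\infty$. The role of $\kappa$ is visible for one spinless particle. With $\Psi=\sqrt\rho\,e^{iS}$, system \eqref{eq:main} reads
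\begin{equation}\label{eq:HJ}
\p_tS+\frac12|\nabla S|^2+V-\frac{\Delta\sqrt\rho}{2\sqrt\rho}=\kappa w,\qquad 2\rho w=\p_t\rho+\dv(\rho\nabla S);
\end{equation}
compare \cite{C2}. This is a Hamilton--Jacobi equation with viscosity $\kappa/2$. For several particles, such an equation for the phase is coupled, with a loss of derivatives, to the dispersive motion of the remaining degrees of freedom.

\subsubsection*{Main results}
We prove in Theorem \ref{th:main} that, for $\kappa\ge0$, system \eqref{eq:main} has a unique local solution in spaces of finite regularity. The result holds for all $N$, in every dimension, and for a class of interactions that contains the Coulomb repulsion. No analyticity is required, and the initial current need not be compatible with $\p_t\rho(0)$. The invertibility of $K_\Psi$, which is expected in \cite{C2}, is not assumed: it follows from the positivity of the density (Lemma \ref{lem:K}).

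The solution depends on the density in a Lipschitz way, in weak norms (Proposition \ref{pr:stab}). We deduce in Corollary \ref{cor:open} that the densities which can be enforced on a given time interval form an open set. In particular $W[\Psi_0,V,\cdot]$ is defined in a neighbourhood of the true Schr\"odinger density.

These results cannot be extended to $\kappa<0$: by Theorem \ref{th:neg}, whatever the interaction, a generic initial state then has no solution of the same regularity. The geometric principle is thus the borderline of the well-posed range. An explicit example (Proposition \ref{pr:blow}) shows that its solutions need not be global.

We construct the solution by penalizing the constraint, and we bound the multiplier by differentiating the constraint and using the non-degeneracy of the normal. This scheme, together with the cancellation of the multipliers in the difference of two solutions, is used by Briand, Cardaliaguet, Chaudru de Raynal and Hu \cite{BCCH} for stochastic equations with a scalar constraint on the law, following \cite{LS}. Penalization is also classical for sphere-valued flows \cite{CS}. To handle singular interactions, we only differentiate along the translations that move all the particles together, as in \cite{Hun,FHHS}. The main point of the proof is the corrected derivative \eqref{eq:good}, a good unknown in the spirit of Alinhac \cite{Al}, which removes the loss of derivatives.

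\subsection{Organization of this work}
The rest of this introduction contains the notations and the estimates used later. Section \ref{sec:pos} treats the case $\kappa\ge0$: after a simple uniqueness argument, we prove well-posedness and apply it to the density functional. Section \ref{sec:neg} contains the two negative results.

\subsection{Notations and mathematical tools}

\subsubsection*{Notations}
Let $\T=(\R/2\pi\Z)^d$ and fix the number $q\ge1$ of spin states. We denote by $\gL$ the space $L^2((\T\times\{1,\dots,q\})^N)$, whose scalar product is antilinear in the first argument, and by $\gH$ the subspace of antisymmetric functions. For $F,G\in\gL$ we set
\[
\rho[F,G](x)=N\sum_{\rm spins}\int_{\T^{N-1}}\overline{F(x,x_2,\dots,x_N)}\,G(x,x_2,\dots,x_N)\,dx_2\cdots dx_N ,
\]
so that $\langle F,\wh fG\rangle=\int f\rho[F,G]$ if $F,G\in\gH$. Writing $\nabla_j=\nabla_{x_j}$, we have
\[
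\rho_\Psi=\rho[\Psi,\Psi],\qquad J_\Psi=\Im\rho[\Psi,\nabla_1\Psi],\qquad K_\Psi f=\rho[\Psi,\wh f\Psi],
\]
and
\begin{equation}\label{eq:grad}
\nabla\rho[F,G]=\rho[\nabla_1F,G]+\rho[F,\nabla_1G].
\end{equation}

For $1\le\ell\le d$, the symbol $\p_\ell$ is the usual derivative when it acts on a function on $\T$, and stands for $\sum_j\p/\p x_j^\ell$ when it acts on $\gL$. We write $\p$ for any one of the $\p_\ell$. Every $F\in\gL$ is an orthogonal sum of components $F^\xi$, $\xi\in\Z^d$, with $\p_\ell F^\xi=i\xi_\ell F^\xi$. With $\langle\xi\rangle^2=1+|\xi|^2$, the spaces $Y^\sigma$ and $Z^\sigma$ are defined by the norms
\[
\|F\|_\sigma^2=\sum_\xi\langle\xi\rangle^{2\sigma}\|F^\xi\|_{\gL}^2,\qquad
\|F\|_{Z^\sigma}^2=\|F\|_\sigma^2+\sum_j\|\nabla_jF\|_\sigma^2 .
\]
Thus $Z^0$ is the usual space $H^1$ of $N$ particles, and $Z^\sigma\subset Y^{\sigma+1}$. For a function on $\T$, $\|f\|_\sigma=\|(1-\Delta)^{\sigma/2}f\|_{L^2}$ is the norm of $H^\sigma$. We fix the integers
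\[
n=\lfloor d/2\rfloor+1,\qquad m=n+2,\qquad s_0=2n+4,
\]
and note that $m+1\le s_0-2$. Our phase space is $X^s=\gH\cap Y^s\cap Z^m$, with norm $\|\cdot\|_s+\|\cdot\|_{Z^m}$, and $X^\infty=\bigcap_sX^s$.

Throughout, $u$ is real, even and belongs to $L^p(\T)$ for some $p\ge1$ with $p>d/2$. The interaction is then infinitesimally form bounded, so $H_0$ is self-adjoint with form domain $Z^0$. Since $H_0$ commutes with $\p$, the group $e^{-itH_0}$ is strongly continuous and uniformly bounded on each $Y^\sigma$ and $Z^\sigma$. Constants may always depend on $d$, $N$, $q$, $u$, $\kappa$ and on the horizon $T$.

\subsubsection*{Products}
Let $F\bullet G$ denote any of the products $fg$, $f(x_j)G$ and $\rho[F,G]$. Each of them satisfies Leibniz' rule for $\p$. Each sends two components of frequencies $\xi$ and $\eta$ to a component of frequency $\eta\pm\xi$, of norm at most $C\|F^\xi\|_0\|G^\eta\|_0$. As $\sum_\xi\|F^\xi\|_0\le C\|F\|_n$, Young's inequality for convolutions gives
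\begin{equation}\label{eq:P1}
\|F\bullet G\|_\sigma\le C\|F\|_{n+|\sigma|}\|G\|_\sigma,\qquad\sigma\in\R,
\end{equation}
and the same with the two factors exchanged. Separating the cases $|\eta|\le|\xi|$ and $|\eta|>|\xi|$, we also get, for $\sigma\ge0$, $0\le\alpha\le k$ and $0\le\beta\le l$,
\begin{equation}\label{eq:P2}
\|\p^kF\bullet\p^lG\|_\sigma\le C\big(\|F\|_{\sigma+k+l-\beta}\|G\|_{n+\beta}+\|F\|_{n+\alpha}\|G\|_{\sigma+k+l-\alpha}\big).
\end{equation}

The first lemma shows that the current only needs the derivative $\nabla_1$ at a fixed low level of regularity.

\begin{lem}\label{lem:J}
For integers $k\ge1$ and $\sigma\ge0$,
\[
\big\|\p^kJ_\Psi-\nabla\Im\rho[\Psi,\p^k\Psi]\big\|_\sigma\le C\|\Psi\|_{Z^n}\|\Psi\|_{k+\sigma}.
\]
Moreover $\|J_\Psi\|_k\le C\|\Psi\|_{Z^n}\|\Psi\|_{k+1}$ for every integer $k\ge0$.
\end{lem}

\begin{proof}
With $\zeta=\eta-\xi$, the function $\p^k\rho[\Psi,\nabla_1\Psi]-\nabla\rho[\Psi,\p^k\Psi]$ is the sum over $\xi,\eta$ of the terms
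\[
(i\zeta_\ell)^k\rho[\Psi^\xi,\nabla_1\Psi^\eta]-i\zeta\,(i\eta_\ell)^k\rho[\Psi^\xi,\Psi^\eta],
\]
which have frequency $\zeta$. If $|\eta|\le|\xi|$, such a term has norm at most $C\langle\xi\rangle^k\|\Psi^\xi\|_0\|\Psi^\eta\|_{Z^0}$. If $|\eta|>|\xi|$, we use \eqref{eq:grad} to rewrite it as
\[
i\zeta\big((i\zeta_\ell)^k-(i\eta_\ell)^k\big)\rho[\Psi^\xi,\Psi^\eta]-(i\zeta_\ell)^k\rho[\nabla_1\Psi^\xi,\Psi^\eta],
\]
whose norm is at most $C\langle\eta\rangle^k\|\Psi^\eta\|_0\|\Psi^\xi\|_{Z^0}$. Young's inequality gives the first bound. The second follows from the first, with $\sigma=0$, and from \eqref{eq:P1}.
\end{proof}

\subsubsection*{The operator $K_\Psi$}
For $F,G\in\gH$ we have
\begin{equation}\label{eq:R}
\rho[F,\wh fG]=f\rho[F,G]+R_{F,G}f,\qquad R_{F,G}f:=(N-1)\,\rho[F,f(x_2)G].
\end{equation}
The operator $R_{F,G}$ gains one derivative. Indeed, when we apply \eqref{eq:grad} to it, no derivative falls on $f$, so that \eqref{eq:P1} yields
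\begin{equation}\label{eq:gain}
\|R_{F,G}f\|_{\sigma+1}\le C\|F\|_{Z^{n+|\sigma|}}\|G\|_{Z^{n+|\sigma|}}\|f\|_\sigma .
\end{equation}
In particular $K_\Psi=\rho_\Psi+R_{\Psi,\Psi}$. This operator is real and symmetric, and $\int fK_\Psi f=\|\wh f\Psi\|_0^2$ for real $f$.

\begin{lem}\label{lem:K}
Let $\Psi\in\gH$ satisfy
\begin{equation}\label{eq:A}
\|\Psi\|_{Z^m}\le A,\qquad \rho_\Psi\ge1/A .
\end{equation}
There are $c,C>0$, depending only on $A$, such that for every real $f\in L^2(\T)$,
\[
\int fK_\Psi f\ge c\|f\|_0^2,\qquad \|f\|_{-2}\le C\|K_\Psi f\|_{-2}.
\]
For every integer $k\ge1$ we also have, with $C$ depending on $A$ and $k$,
\begin{equation}\label{eq:comm}
\|\p^kK_\Psi f-K_\Psi\p^kf\|_0\le C\big(\|f\|_{k-1}+\|f\|_n\|\Psi\|_k\big).
\end{equation}
\end{lem}

\begin{proof}
Under \eqref{eq:A}, both $\rho_\Psi$ and $1/\rho_\Psi$ are bounded in $H^{n+3}$. If the first inequality fails, there are $\Psi_l$ satisfying \eqref{eq:A} and real $f_l$ with $\|f_l\|_0=1$ and $\wh{f_l}\Psi_l\to0$. By \eqref{eq:P1}, $K_{\Psi_l}f_l\to0$ in $L^2$. Since
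\[
f_l=\big(K_{\Psi_l}f_l-R_{\Psi_l,\Psi_l}f_l\big)/\rho_{\Psi_l},
\]
\eqref{eq:gain} shows that a subsequence of $(f_l)$ converges in $L^2$ to some $f\in H^1$ with $\|f\|_0=1$. By Rellich's theorem and interpolation, we may assume that $\Psi_l\to\Psi$ in $Y^n$. Then $\wh f\Psi=0$ and $\rho_\Psi\ge1/A$.

The function $\wh f\in H^1(\T^N)$ vanishes almost everywhere on $\{\Psi\ne0\}$, and so does its gradient. This gives $\int|\nabla f|^2\rho_\Psi=0$. Hence $f$ is constant, and $\wh f\Psi=Nf\Psi=0$ forces $f=0$, a contradiction.

So $K_\Psi$ is invertible on $L^2$. Using twice the identity $f=(K_\Psi f-R_{\Psi,\Psi}f)/\rho_\Psi$ and \eqref{eq:gain}, we see that $K_\Psi^{-1}$ is bounded on $H^2$. The second inequality follows by duality.

Finally, Leibniz' rule and \eqref{eq:P2} give
\begin{align*}
\|\p^k\rho[\Psi,\wh f\Psi]-\rho[\Psi,\p^k(\wh f\Psi)]\|_0&\le C\big(\|\Psi\|_k\|\wh f\Psi\|_n+\|\Psi\|_{n+1}\|\wh f\Psi\|_{k-1}\big),\\
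\|\p^k(\wh f\Psi)-\wh{\p^kf}\,\Psi\|_0&\le C\big(\|f\|_{k-1}\|\Psi\|_{n+1}+\|f\|_n\|\Psi\|_k\big).
\end{align*}
One more application of \eqref{eq:P1} and \eqref{eq:P2} proves \eqref{eq:comm}.
\end{proof}

\subsubsection*{Evolution formulas}
We set
\[
\cD=\p_t+iH_0,\qquad D=\p_t-\tfrac i2\Delta,\qquad\lambda=1+i\kappa ,
\]
where $D$ acts on functions of one particle. The first line of \eqref{eq:main} is then
\begin{equation}\label{eq:lin}
\cD\Psi=\wh a\,\Psi,\qquad a=\lambda w-iV .
\end{equation}
Let $k\ge n$. By \eqref{eq:P2}, multiplication by $\wh a$ is bounded on $Y^k$ if $a\in H^k$, and on $Z^k$ if $a\in H^{k+1}$. For a given $a$, Duhamel's formula therefore provides a unique solution of \eqref{eq:lin}, continuous in these spaces, with
\begin{equation}\label{eq:linest}
\|\Psi(t)\|_k\le\|\Psi_0\|_k\,e^{C\int_0^t\|a\|_k},\qquad
\|\Psi(t)\|_{Z^k}\le C\|\Psi_0\|_{Z^k}\,e^{C\int_0^t\|a\|_{k+1}} .
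\end{equation}

Let $F,G$ be continuous in time with values in $\gH\cap Z^0$, and assume that $\cD F,\cD G\in L^1(0,T;\gH)$. For $f$ smooth in space and $C^1$ in time, we have
\begin{align}
\cD(\wh fG)&=\wh{Df}\,G-i\sum_j\nabla f(x_j)\cdot\nabla_jG+\wh f\,\cD G,\label{eq:I1}\\
D\rho[F,G]&=-i\dv\rho[\nabla_1F,G]+\rho[\cD F,G]+\rho[F,\cD G].\label{eq:I2}
\end{align}
Formula \eqref{eq:I1} holds because the interaction commutes with $\wh f$. For \eqref{eq:I2}, take $f$ real and independent of time. The same commutation gives
\[
\frac d{dt}\langle F,\wh fG\rangle=\langle\cD F,\wh fG\rangle+\langle F,\wh f\,\cD G\rangle+\frac i2\int\nabla f\cdot\big(\rho[\nabla_1F,G]-\rho[F,\nabla_1G]\big),
\]
and we conclude with \eqref{eq:grad}. Taking $F=G=\Psi$ in \eqref{eq:I2}, we find that every solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:cont}
\p_t\rho_\Psi+\dv J_\Psi=2K_\Psi w .
\end{equation}

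The next lemma is where the sign of $\kappa$ will be used.

\begin{lem}\label{lem:par}
Let $\ep\ge0$ and let $\varrho\ge1/A$ be bounded in $H^{n+2}$. If real functions $g,y\in L^2$ and $\phi\in H^{-1}$ satisfy $\ep\p_tg+2\varrho g=\Delta y+\phi$, with $g$ of class $C^1$ in time if $\ep>0$, then
\[
\frac\ep2\frac d{dt}\|g\|_{-1}^2+\int gy+\frac1A\|g\|_{-1}^2\le C\big(\|g\|_{-2}^2+\|y\|_0^2+\|\phi\|_{-1}^2\big).
\]
\end{lem}

\begin{proof}
Testing the equation with $h=(1-\Delta)^{-1}g$ gives
\[
\frac\ep2\frac d{dt}\|g\|_{-1}^2+2\int\varrho\,(h^2+|\nabla h|^2)-\int h^2\Delta\varrho=-\int gy+\int hy+\int h\phi .
\]
It remains to note that $\|h\|_1=\|g\|_{-1}$ and $\|h\|_0=\|g\|_{-2}$.
\end{proof}

\section{Normal and dissipative constraints}\label{sec:pos}

\subsection{Warm-up}
We begin with the reason why the normal correction is stable. Let $\Psi$ and $\tilde\Psi$ solve \eqref{eq:lin} with the same $V$ and with bounded multipliers $w$ and $\tilde w$. Set
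\[
\Theta=\Psi-\tilde\Psi,\qquad\Xi=\tfrac12(\Psi+\tilde\Psi),\qquad g=w-\tilde w,\qquad e=\rho_\Psi-\rho_{\tilde\Psi},\qquad y=\Im\rho[\Xi,\Theta].
\]
Then $\cD\Theta=\lambda\wh g\,\Xi+\frac12\wh{(a+\tilde a)}\,\Theta$ and $\rho[\Theta,\Xi]=\frac e2-iy$. Therefore
\begin{equation}\label{eq:diff}
\frac d{dt}\|\Theta\|_0^2=\int ge+2\kappa\int gy+\big\langle\Theta,\wh{(w+\tilde w)}\,\Theta\big\rangle .
\end{equation}
If $\kappa=0$ and the two densities agree, the difference $g$ disappears from the right-hand side. Gronwall's lemma then shows that $\Psi=\tilde\Psi$ as soon as the initial states are the same.

\begin{rem}
This argument only uses that $H_0$ is self-adjoint and that $V,w,\tilde w\in L^1(0,T;L^\infty)$. It applies on $\R^3$, with point nuclei included in $H_0$, and gives $\Psi=\tilde\Psi$ and $\wh g\Psi=0$. If $g$ is locally Lipschitz in space and the density is positive almost everywhere, then $g=0$, as in the proof of Lemma \ref{lem:K}. This is a version of \cite[Theorem 1(b)]{C2} without analyticity.
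\end{rem}

\subsection{Existence and uniqueness of the solution}
Besides the standing condition on $u$, we make the following assumptions, referred to as \textbf{(H)}.
\begin{description}
\item[(HV)] The potential $V$ is real and belongs to $C([0,T];H^k)$ for every $k$.
\item[(H$\rho$)] The density $\rho$ is positive on $[0,T]\times\T$ and belongs to $C^1([0,T];H^k)$ for every $k$.
\item[(H0)] For some integer $s\ge s_0$, we have $\Psi_0\in X^s$ and $\rho_{\Psi_0}=\rho(0)$.
\end{description}
We measure the size of the data by
\[
\Gamma_s=\|V\|_{C([0,T];H^s)}+\|\rho\|_{C^1([0,T];H^{s+2})}+\|1/\rho\|_{L^\infty}.
\]

\smallskip\noindent\textbf{Examples.}
The periodic Coulomb potential is an admissible $u$ for $d=3$, as is any $u$ with a $|x|^{-1}$ singularity for $d=2$. Smooth antisymmetric functions belong to $X^\infty$. So do the eigenfunctions in $\gH$ of $H_0+\wh V$, for smooth $V$, although they are in general not smooth. Indeed, if such an eigenfunction is in $Y^k$, then $H_0\Psi\in Y^k$, hence $\Psi\in Z^k\subset Y^{k+1}$.

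\smallskip\noindent\textbf{Comments on the assumptions.}
We have not tried to optimize $s_0$. The existence result below does not cover point nuclei, densities that vanish, or the whole space. For $u=0$, $\kappa=0$ and a Slater determinant $\Psi_0$, we are in the setting of the geometric Kohn--Sham equations, for which well-posedness is due to \cite{KS}.

\begin{df}
A \emph{solution of order $s$} of \eqref{eq:main} on $[0,T']$ is a pair
\[
\Psi\in C([0,T'];\gH\cap Z^m)\cap L^\infty(0,T';Y^s),\qquad w\in L^\infty(0,T';H^{s-2}),
\]
with $w$ real, such that $\Psi(0)=\Psi_0$, \eqref{eq:lin} holds and $\rho_{\Psi(t)}=\rho(t)$ for all $t$.
\end{df}

For such a solution, $\Psi(t)\in X^s$ for every $t$, by weak compactness, and \eqref{eq:mult} follows from \eqref{eq:cont}. By Lemma \ref{lem:K} and interpolation, $w$ is continuous in time with values in $H^{s-3}$.

\begin{thm}\label{th:main}
Assume \textbf{\textup{(H)}} and $\kappa\ge0$.
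\begin{enumerate}
\item[(i)] On any interval $[0,T']$, system \eqref{eq:main} has at most one solution of order $s_0$.
\item[(ii)] There is $T_0>0$, depending only on bounds for $\|\Psi_0\|_{X^{s_0}}$ and $\Gamma_{s_0}$, such that \eqref{eq:main} has a solution of order $s$ on $[0,T_0]$. The norms of $\Psi$ in $L^\infty(X^s)$ and of $w$ in $L^\infty(H^{s-2})$ are bounded in terms of $s$, $\|\Psi_0\|_{X^s}$ and $\Gamma_s$.
\item[(iii)] Either this solution extends to a solution of order $s$ on $[0,T]$, or there is $T^*\le T$ such that it extends to $[0,T']$ for all $T'<T^*$ and $\|\Psi(t)\|_{X^{s_0}}\to\infty$ as $t\to T^*$.
\end{enumerate}
\end{thm}

Statement (i) is a consequence of the following estimate.

\begin{prop}\label{pr:stab}
Let $\kappa\ge0$. Let $(\Psi,w)$ and $(\tilde\Psi,\tilde w)$ be solutions of order $s_0$ on $[0,T']$, with the same $V$ and with densities $\rho$ and $\tilde\rho$ satisfying \textbf{\textup{(H$\rho$)}}. Then
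\[
\sup_{[0,T']}\big(\|\Psi-\tilde\Psi\|_0+\|w-\tilde w\|_{-2}\big)\le C\Big(\|\Psi_0-\tilde\Psi_0\|_0+\sup_{[0,T']}\big(\|\rho-\tilde\rho\|_2+\|\p_t(\rho-\tilde\rho)\|_{-1}\big)\Big).
\]
The constant depends only on a number $A$ for which both states satisfy \eqref{eq:A}, and on bounds for $w$ and $\tilde w$ in $L^\infty(H^n)$.
\end{prop}

\begin{proof}
We keep the notations of the warm-up and set $\delta=\|\Theta\|_0+\|e\|_2+\|\p_te\|_{-1}$. By polarization and \eqref{eq:grad},
\begin{align*}
J_\Psi-J_{\tilde\Psi}&=\nabla y+2\Im\rho[\Theta,\nabla_1\Xi],\\
(K_\Psi-K_{\tilde\Psi})\tilde w&=\rho[\Xi,\wh{\tilde w}\Theta]+\rho[\Theta,\wh{\tilde w}\,\Xi].
\end{align*}
Subtracting the two equations \eqref{eq:mult} and using \eqref{eq:P1}, we obtain
\[
2K_\Psi g=\Delta y+\phi,\qquad\|y\|_0+\|\phi\|_{-1}\le C\delta .
\]
Lemma \ref{lem:K} gives $\|g\|_{-2}\le C\delta$, and then $\|R_{\Psi,\Psi}g\|_{-1}\le C\delta$ by \eqref{eq:gain}. Hence Lemma \ref{lem:par}, with $\ep=0$ and $\varrho=\rho$, yields $\int gy\le C\delta^2$. We also have $|\int ge|\le\|g\|_{-2}\|e\|_2\le C\delta^2$. Since $\kappa\ge0$, \eqref{eq:diff} gives $\frac d{dt}\|\Theta\|_0^2\le C\delta^2$, and we conclude by Gronwall's lemma.
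\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It remains to prove (ii) and (iii).

\medskip\noindent\textbf{Step 1: The penalized equation.}
For $0<\ep\le1$ we solve
\begin{equation}\label{eq:pen}
\cD\Psi^\ep=\big(\lambda\wh{w^\ep}-i\wh V\big)\Psi^\ep,\qquad w^\ep=\frac{\rho-\rho_{\Psi^\ep}}\ep,\qquad\Psi^\ep(0)=\sum_{|\xi|\le L_\ep}\Psi_0^\xi .
\end{equation}
The truncations of $\Psi_0$ converge to $\Psi_0$ in $X^s$, so their densities converge to $\rho(0)$ in $H^s$. We can thus choose $L_\ep\to\infty$ so that $\|w^\ep(0)\|_s\le1$. The initial state in \eqref{eq:pen} belongs to every $Z^k$.

For $k\ge n$, by \eqref{eq:P2} and the inclusion $Z^k\subset Y^{k+1}$, the cubic map $F\mapsto\wh{\rho_F}F$ is locally Lipschitz on $Z^k$, and $\|\wh{\rho_F}F\|_{Z^k}\le C\|F\|_{Z^n}^2\|F\|_{Z^k}$. So \eqref{eq:pen} has a unique maximal solution. It is continuous with values in $\gH\cap Z^k$ for every $k$, and it exists as long as its norm in $Z^n$ stays bounded. By \eqref{eq:cont}, $w^\ep$ is $C^1$ in time with values in every $H^k$, and
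\begin{equation}\label{eq:multep}
\ep\p_tw^\ep+2K_{\Psi^\ep}w^\ep=\p_t\rho+\dv J_{\Psi^\ep}.
\end{equation}

Until Step 7 we drop the superscript $\ep$. In Steps 2 to 5 we work on an interval $[0,T']$ on which
\begin{equation}\label{eq:boot}
\|\Psi\|_{Z^m}\le A,\qquad\rho_\Psi\ge1/A,\qquad\|\Psi\|_{s_0}\le B .
\end{equation}
The constants $C$ depend on $A$, $B$, $s$ and $\Gamma_s$, but not on $\ep$ or $T'$. We set $\Lambda_k(t)=1+\sup_{[0,t]}\|\Psi\|_k$.

\medskip\noindent\textbf{Step 2: Estimate of the multiplier.}
We claim that
\begin{equation}\label{eq:west}
\|w(t)\|_k\le C\Lambda_{k+2}(t),\qquad0\le k\le s-2 .
\end{equation}
Apply $\p^k$ to \eqref{eq:multep}:
\[
\ep\p_t\p^kw+2K_\Psi\p^kw=\phi_k,\qquad \phi_k:=\p^k(\p_t\rho+\dv J_\Psi)-2[\p^k,K_\Psi]w .
\]
Testing with $\p^kw$ and using Lemma \ref{lem:K}, we see that $\|\p^kw\|_0$ decreases whenever it exceeds $\|\phi_k\|_0/2c$. Hence
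\[
\|\p^kw(t)\|_0\le1+\frac1{2c}\sup_{[0,t]}\|\phi_k\|_0 .
\]
By Lemma \ref{lem:J}, the first term of $\phi_k$ is at most $C\Lambda_{k+2}$ in $L^2$. We treat the commutator by induction on $k$. It vanishes for $k=0$. For $1\le k\le n$, it involves at most $k-1$ derivatives of $w$ and at most $n$ derivatives of $\Psi$. The latter are bounded in $Y^n$ because $s_0\ge2n$, so the commutator is at most $C\|w\|_{k-1}$ by \eqref{eq:P1}. This proves \eqref{eq:west} for $k\le n$, and in particular $\|w\|_n\le C$. For $k>n$, \eqref{eq:comm} bounds the commutator by $C(\|w\|_{k-1}+\|\Psi\|_k)$, which completes the induction.

Taking $k=m+1\le s_0-2$, we obtain
\begin{equation}\label{eq:low}
\|w\|_{m+1}\le C,\qquad\text{hence}\qquad\|F\|_{Z^{n+1}}+\|\cD F\|_n\le C\quad\text{for }F\in\{\Psi,\p\Psi\}.
\end{equation}

\medskip\noindent\textbf{Step 3: Expansions at top order.}
We fix a direction $\ell$ and write $\Lambda=\Lambda_s(t)$. We denote by $O_\sigma$ any term whose norm in $H^\sigma$, or in $Y^\sigma$, is at most $C\Lambda$. For instance $\p^s\Psi=O_0$ and, by \eqref{eq:west}, $\p^{s-1}w=O_{-1}$ and $\p^sw=O_{-2}$.

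We differentiate \eqref{eq:lin}. By \eqref{eq:P2}, with $\beta=1$ and $\beta=2$ respectively, the terms with at most $s-2$ derivatives on $w$ are $O_0$. The same is true of the terms containing $V$. Thus
\begin{align}
\cD\p^{s-1}\Psi&=\lambda\,\wh{\p^{s-1}w}\,\Psi+O_0,\label{eq:Ds1}\\
\cD\p^s\Psi&=\lambda\,\wh{\p^sw}\,\Psi+s\lambda\,\wh{\p^{s-1}w}\,\p\Psi+O_0.\label{eq:Ds}
\end{align}
For $F\in\{\Psi,\p\Psi\}$, let
\[
y_F=\rho[F,\p^{s-1}\Psi].
\]
By \eqref{eq:P1} and \eqref{eq:low}, $y_F=O_1$. We compute $Dy_F$ with \eqref{eq:I2}. The first two terms on the right are $O_0$, again by \eqref{eq:P1} and \eqref{eq:low}. In the third one we insert \eqref{eq:Ds1} and use \eqref{eq:R}. Since $R_{F,\Psi}\p^{s-1}w=O_0$ by \eqref{eq:gain}, we get
\begin{equation}\label{eq:DyF}
Dy_F=\lambda\,\rho[F,\Psi]\,\p^{s-1}w+O_0 .
\end{equation}
From now on, $y=\Im y_\Psi$. Lemma \ref{lem:J} gives
\begin{equation}\label{eq:Jtop}
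\p^{s-1}J_\Psi=\nabla y+O_1,
\end{equation}
while \eqref{eq:comm} and \eqref{eq:gain} give $\p^{s-1}K_\Psi w=\rho_\Psi\p^{s-1}w+O_0$. Therefore \eqref{eq:multep} implies
\begin{equation}\label{eq:wtop}
\ep\p_t\p^{s-1}w+2\rho_\Psi\p^{s-1}w=\Delta y+O_0 .
\end{equation}

\medskip\noindent\textbf{Step 4: The good unknown.}
The second term in \eqref{eq:Ds} is not controlled in $\gL$, and it is not of the form $\wh g\Psi$. To remove it, we set
\[
\mu=\rho[\Psi,\p\Psi],\qquad z=\frac{y_\Psi}{\rho_\Psi},\qquad r=\frac{y_{\p\Psi}+\mu z}{\rho_\Psi},
\]
and
\begin{equation}\label{eq:good}
\Phi=\p^s\Psi-s\,\wh z\,\p\Psi+s\,\wh r\,\Psi .
\end{equation}
We claim that
\begin{align}
\cD\Phi&=\lambda\,\wh g\,\Psi+O_0,\qquad g:=\p^sw+s\,(\p\log\rho_\Psi)\,\p^{s-1}w,\label{eq:G1}\\
2\Re\rho[\Psi,\Phi]&=-\ep\p^sw+O_2,\label{eq:G2}\\
\Im\rho[\Psi,\Phi]&=\p y+O_1.\label{eq:G3}
\end{align}
It is essential that $g$ is real and that the remainder in \eqref{eq:G2} is $O_2$.

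Let $b$ be one of the coefficients $1/\rho_\Psi$ and $\mu$. It is bounded in $H^{n+2}$, because $\Psi$ is bounded in $Y^{n+3}$. By \eqref{eq:I2} and \eqref{eq:low}, $\p_tb$ is bounded in $H^n$. So, for any $f=O_1$,
\[
D(bf)=b\,Df+(Db)f-i\nabla b\cdot\nabla f=b\,Df+O_0 .
\]
Hence $z$ and $r$ are $O_1$ and, by \eqref{eq:DyF},
\[
Dz=\lambda\,\p^{s-1}w+O_0,\qquad Dr=\lambda\,\frac{\bar\mu+\mu}{\rho_\Psi}\,\p^{s-1}w+O_0 ,
\]
where $\bar\mu+\mu=\p\rho_\Psi$. Now \eqref{eq:I1} and \eqref{eq:low} give
\[
\cD(\wh z\,\p\Psi)=\wh{Dz}\,\p\Psi+O_0,\qquad\cD(\wh r\,\Psi)=\wh{Dr}\,\Psi+O_0 .
\]
Together with \eqref{eq:Ds}, this proves \eqref{eq:G1}.

Next, $R_{\Psi,\p\Psi}z$ and $R_{\Psi,\Psi}r$ are $O_2$ by \eqref{eq:gain}. Thus \eqref{eq:R} and the definition of $r$ yield
\begin{equation}\label{eq:rhoPhi}
\begin{aligned}
\rho[\Psi,\Phi]&=\rho[\Psi,\p^s\Psi]-s\mu z+s\rho_\Psi r+O_2\\
&=\rho[\Psi,\p^s\Psi]+s\rho[\p\Psi,\p^{s-1}\Psi]+O_2 .
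\end{aligned}
\end{equation}
In the Leibniz expansion of $\p^s\rho_\Psi$, the terms $\rho[\p^k\Psi,\p^{s-k}\Psi]$ with $2\le k\le s-2$ are $O_2$, by \eqref{eq:P2} with $\sigma=\alpha=\beta=2$. The four other terms add up to twice the real part of the two explicit terms in the last line of \eqref{eq:rhoPhi}. So $2\Re\rho[\Psi,\Phi]=\p^s\rho_\Psi+O_2$. As $\rho_\Psi=\rho-\ep w$ and $\rho$ is bounded in $H^{s+2}$, this is \eqref{eq:G2}. Finally, \eqref{eq:G3} follows from \eqref{eq:rhoPhi}, because $\p y_\Psi=\rho[\Psi,\p^s\Psi]+y_{\p\Psi}$ and $y_{\p\Psi}=O_1$.

\medskip\noindent\textbf{Step 5: The energy estimate.}
By \eqref{eq:G1}, and since $g$ is real,
\[
\frac d{dt}\|\Phi\|_0^2=2\Re\langle\Phi,\cD\Phi\rangle\le2\int g\Re\rho[\Psi,\Phi]+2\kappa\int g\Im\rho[\Psi,\Phi]+C\Lambda^2 .
\]
For the first integral we use \eqref{eq:G2} and $g=O_{-2}$:
\begin{align*}
2\int g\Re\rho[\Psi,\Phi]&\le-\ep\|\p^sw\|_0^2+C\ep\|\p^sw\|_0\|\p^{s-1}w\|_0+C\Lambda^2\\
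&\le C\ep\|\p^{s-1}w\|_0^2+C\Lambda^2 .
\end{align*}
This is at most $C\Lambda^2$, because $\p^{s-1}w=O_{-1}$ and $\ep\p^{s-1}w=\p^{s-1}(\rho-\rho_\Psi)=O_1$. For the second integral, \eqref{eq:G3} and $\p y=O_0$ give
\[
\int g\Im\rho[\Psi,\Phi]\le\int\p^sw\,\p y+C\Lambda\|w\|_{s-1}.
\]
Applying $\p$ to \eqref{eq:wtop}, we have $\ep\p_t\p^sw+2\rho_\Psi\p^sw=\Delta\p y+O_{-1}$. By Lemma \ref{lem:par},
\[
\frac\ep2\frac d{dt}\|\p^sw\|_{-1}^2+\int\p^sw\,\p y+\frac1A\|\p^sw\|_{-1}^2\le C\Lambda^2 .
\]
We now restore the index $\ell$ and define
\[
\cE_s=\sum_{\ell=1}^d\Big(\|\Phi_\ell\|_0^2+\kappa\ep\|\p_\ell^sw\|_{-1}^2\Big).
\]
Since $\kappa\ge0$, the previous inequalities give
\[
\frac d{dt}\cE_s\le C\Lambda^2+2\kappa\Big(C\Lambda\|w\|_{s-1}-\frac1A\sum_\ell\|\p^s_\ell w\|_{-1}^2\Big).
\]
As $\|w\|_{s-1}^2\le C(\|w\|_0^2+\sum_\ell\|\p_\ell^sw\|_{-1}^2)$, Young's inequality leads to
\begin{equation}\label{eq:energy}
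\frac d{dt}\cE_s\le C\Lambda_s^2 .
\end{equation}

By \eqref{eq:P1}, $\|\Phi_\ell-\p_\ell^s\Psi\|_0\le C_A\|\Psi\|_{s-1}$, where $C_A$ denotes constants depending on $A$ and $s$ but \emph{not on $B$}. Interpolating $\|\Psi\|_{s-1}$ between $\|\Psi\|_0\le A$ and $\|\Psi\|_s$, we obtain
\begin{equation}\label{eq:equiv}
\|\Psi\|_s\le C_A\big(1+\cE_s^{1/2}\big),\qquad\cE_s(0)\le C_A\big(1+\|\Psi_0\|_s^2\big).
\end{equation}

\medskip\noindent\textbf{Step 6: A time of existence independent of $\ep$.}
We use the above estimates with $s=s_0$. Let $C_0\ge1$ be the constant in front of the second inequality of \eqref{eq:linest}, for $k=m$. We first choose
\[
A\ge\max\big(4C_0\|\Psi_0\|_{Z^m},\,4\|1/\rho\|_{L^\infty}\big).
\]
By \eqref{eq:equiv}, we can then choose $B\ge2\|\Psi_0\|_{s_0}$, independent of $\ep$, such that the inequality $\cE_{s_0}(t)\le\cE_{s_0}(0)+1$ implies $\|\Psi(t)\|_{s_0}\le B/2$. For small $\ep$, the inequalities \eqref{eq:boot} are strict at $t=0$. As long as they hold, \eqref{eq:linest}, \eqref{eq:low} and \eqref{eq:energy} give
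\[
\|\Psi(t)\|_{Z^m}\le\frac A4e^{Ct},\qquad\rho_{\Psi(t)}=\rho-\ep w\ge\frac4A-C\ep,\qquad\cE_{s_0}(t)\le\cE_{s_0}(0)+Ct .
\]
Choose $T_0\le T$ and $\ep_0$ such that $e^{CT_0}\le2$, $CT_0\le1$ and $C\ep_0\le2/A$. The three bounds \eqref{eq:boot} are then improved by a factor $2$. By continuity, for $\ep\le\ep_0$ the penalized solution exists on $[0,T_0]$ and satisfies \eqref{eq:boot} there.

For the given $s\ge s_0$, \eqref{eq:energy}, \eqref{eq:equiv} and Gronwall's lemma now bound $\Lambda_s(T_0)$, and \eqref{eq:west} bounds $w$ in $H^{s-2}$. These bounds depend only on $s$, $\|\Psi_0\|_{X^s}$ and $\Gamma_s$.

\medskip\noindent\textbf{Step 7: The limit and its continuation.}
The family $\Psi^\ep$ is bounded in $L^\infty(0,T_0;Z^0)$, and $\p_t\Psi^\ep$ is bounded with values in the dual of $Z^0$. By the theorems of Rellich and Arzel\`a--Ascoli, along a sequence $\ep\to0$, $\Psi^\ep\to\Psi$ in $C([0,T_0];\gH)$ and $w^\ep\to w$ weakly-$*$ in $L^\infty(0,T_0;H^{s-2})$. The bounds of Step 6 pass to the limit. So does Duhamel's formula, and $(\Psi,w)$ satisfies \eqref{eq:lin} with $\Psi(0)=\Psi_0$. Since $w\in L^\infty(H^{m+1})$, the solution of this linear equation is continuous in $Z^m$. Finally $\rho_{\Psi^\ep}=\rho-\ep w^\ep\to\rho$, so $\rho_\Psi=\rho$. This proves (ii).

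Statement (ii) can be applied from any initial time, with a time step that depends only on $\Gamma_{s_0}$ and on the norm of the state in $X^{s_0}$. Together with (i), this gives (iii).
\end{proof}

\begin{rem}
By uniqueness, the whole family $\Psi^\ep$ converges to $\Psi$ in $C([0,T_0];\gH)$. The multiplier can therefore be approximated by the feedback $(\rho-\rho_{\Psi^\ep})/\ep$, without inverting $K_\Psi$.
\end{rem}

\subsection{The density functional}
We fix $\kappa\ge0$, a potential $V$ satisfying \textbf{(HV)} and a state $\Psi_0\in X^\infty$. A density $\rho$ satisfying \textbf{(H$\rho$)} is called \emph{representable} if \eqref{eq:main} has a solution of order $s_0$ on the whole interval $[0,T]$. By Theorem \ref{th:main}, this solution is unique and of every order. We denote its multiplier by $W[\rho]$.

\begin{cor}\label{cor:open}
Let $\rho$ be representable. There are $\eta_0,C>0$ such that every $\tilde\rho$ satisfying \textbf{\textup{(H$\rho$)}}, $\tilde\rho(0)=\rho(0)$ and
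\[
\eta:=\|\tilde\rho-\rho\|_{C^1([0,T];H^{s_0+5})}\le\eta_0
\]
is representable, with $\sup_{[0,T]}\|W[\tilde\rho]-W[\rho]\|_{s_0}\le C\eta^{1/(s_0+3)}$.

In particular, let $\rho^{\rm S}$ be the density of the solution of $i\p_t\Psi=(H_0+\wh V)\Psi$, $\Psi(0)=\Psi_0$. If $\rho^{\rm S}$ is positive on $[0,T]\times\T$, then $W$ is defined on a neighbourhood of $\rho^{\rm S}$ among the densities with the same initial value, and $\rho^{\rm S}$ is its only zero.
\end{cor}

\begin{proof}
Let $w=W[\rho]$ and let $(\tilde\Psi,\tilde w)$ be the maximal solution associated with $\tilde\rho$. For small $\eta_0$, the quantity $\Gamma_{s_0+3}$ of $\tilde\rho$ is bounded uniformly. Consider an interval $[0,T']$ on which $\tilde\Psi$ is bounded in $X^{s_0}$ by some number $M$. Applying Theorem \ref{th:main}(ii) with $s=s_0+3$ on consecutive intervals, whose number depends only on $M$, we get $\|\tilde w\|_{s_0+1}\le C(M)$. Proposition \ref{pr:stab} gives $\|\tilde w-w\|_{-2}\le C(M)\eta$. By interpolation,
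\begin{equation}\label{eq:close}
\|\tilde w-w\|_{s_0}\le C(M)\,\eta^{1/(s_0+3)}\quad\text{on }[0,T'].
\end{equation}
Conversely, as long as $\|\tilde w-w\|_{s_0}\le1$, \eqref{eq:linest} bounds $\tilde\Psi$ in $X^{s_0}$ by a number $M$ that does not depend on $\tilde\rho$. We may enlarge $M$ so that it also bounds $\tilde\Psi$ on the initial interval given by Theorem \ref{th:main}(ii). We choose $\eta_0$ so that the right-hand side of \eqref{eq:close} is at most $1/2$. By continuity of $\tilde w$ in $H^{s_0}$, the bound $M$ and \eqref{eq:close} then hold on the maximal interval. This interval is $[0,T]$ by Theorem \ref{th:main}(iii).

By \eqref{eq:linest}, \eqref{eq:cont} and Lemma \ref{lem:J}, a positive $\rho^{\rm S}$ satisfies \textbf{(H$\rho$)}, and it is representable with $w=0$. If $W[\tilde\rho]=0$, then $\tilde\Psi$ solves the unconstrained equation, so $\tilde\rho=\rho^{\rm S}$.
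\end{proof}

For $\kappa=0$, this is the characterization of the Schr\"odinger density on which the orbital-free theory of \cite{C2} rests.

\section{Non-existence and blow-up}\label{sec:neg}

\subsection{Oblique constraints with the wrong sign}
By Lemma \ref{lem:J}, the current of a state in $X^s$ belongs to $H^{s-1}$. When $\kappa<0$, a solution can only exist if the initial current is more regular than this.

\begin{thm}\label{th:neg}
Assume \textbf{\textup{(H)}} and $\kappa<0$. If \eqref{eq:main} has a solution of order $s$ on $[0,T']$ for some $T'>0$, then $J_{\Psi_0}\in H^{s-1/2}$. The initial states for which such a solution exists form a meagre subset of the complete metric space
\[
\mathcal M=\{\Psi\in X^s:\ \rho_\Psi=\rho(0)\}.
\]
\end{thm}

\begin{proof}
A solution of order $s$ satisfies \eqref{eq:boot} for some $A$ and $B$, and $w$ is bounded in $H^{s-2}$. Step 3 of the proof of Theorem \ref{th:main} does not use the sign of $\kappa$, and it applies to this solution with $\ep=0$. The only point to justify is the use of \eqref{eq:I2} with $F=\Psi$ and $G=\p^{s-1}\Psi$. We apply that formula to $\sum_{|\xi|\le L}G^\xi$ and let $L\to\infty$. This is allowed by \eqref{eq:P1}, since $G\in L^\infty(Y^1)$ and $\cD G\in L^\infty(Y^{-1})$.

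By Leibniz' rule and \eqref{eq:P2} with $\sigma=2$ and $\alpha=\beta=1$, we have $2\Re y_\Psi=\p^{s-1}\rho+O_2=O_2$. The imaginary part of \eqref{eq:DyF} is therefore $\p_ty=\kappa\rho\,\p^{s-1}w+O_0$. Combining it with \eqref{eq:wtop}, we get
\[
\p_ty=\frac\kappa2\Delta y+\phi,\qquad\phi\in L^\infty(0,T';L^2),
\]
where $y\in C([0,T'];L^2)$. Since $\kappa<0$, this is a backward heat equation, and
\[
y(0)=e^{|\kappa|T'\Delta/2}y(T')-\int_0^{T'}e^{|\kappa|t\Delta/2}\phi(t)\,dt .
\]
The operator $e^{t\Delta}$ has norm $O(t^{-3/4})$ from $L^2$ to $H^{3/2}$ for bounded $t$, so $y(0)\in H^{3/2}$. Lemma \ref{lem:J}, applied to $\Psi_0$, then gives $\p^{s-1}J_{\Psi_0}\in H^{1/2}$. As the direction $\ell$ is arbitrary, $J_{\Psi_0}\in H^{s-1/2}$.

The sets $\mathcal M_k=\{\Psi\in\mathcal M:\|J_\Psi\|_{s-1/2}\le k\}$ are closed, and it remains to see that they have empty interior. Take a real $\theta\in H^s\setminus H^{s+1/2}$ and $\Psi\in\mathcal M_k$. Multiplication by $\wh\theta$ is bounded on $X^s$, so $e^{i\tau\wh\theta}\Psi$ belongs to $\mathcal M$ and tends to $\Psi$ as $\tau\to0$. Its current is $J_\Psi+\tau\rho(0)\nabla\theta$, which is not in $H^{s-1/2}$ for $\tau\neq0$.
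\end{proof}

\subsection{Blow-up for the normal constraint}
The second alternative of Theorem \ref{th:main}(iii) does occur. The example is the classical focusing of characteristics in \eqref{eq:HJ}.

\begin{prop}\label{pr:blow}
Let $d\ge2$, $N\ge1$, $u=0$, $\kappa=0$, $V(x)=-\cos x^1$ and $\rho\equiv N(2\pi)^{-d}$. Let $\Psi_0$ be the Slater determinant of the orbitals $(2\pi)^{-d/2}e^{ikx^2}$, $1\le k\le N$, all with the same spin, where $x^1$ and $x^2$ are the first two coordinates of $x$. Then the solution of \eqref{eq:main} is smooth for $t<\pi/2$, and $w(t,0)=-\frac12\tan t$.
\end{prop}

\begin{proof}
Let $S$ solve $\p_tS+\frac12(\p_xS)^2=\cos x$ on the circle, with $S(0)=0$. Its characteristics satisfy $\ddot X=-\sin X$, $X(0)=x$, $\dot X(0)=0$. Their derivative $\zeta=\p_xX$ solves $\ddot\zeta+(\cos X)\zeta=0$, $\zeta(0)=1$, $\dot\zeta(0)=0$. By Sturm's comparison theorem, $\zeta>0$ for $t<\pi/2$, so $S$ is smooth up to that time. At $x=0$ we have $X=0$ and $\zeta=\cos t$, hence $\p_x^2S(t,0)=\dot\zeta/\zeta=-\tan t$.

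Set $w(t,x)=\frac12\p_x^2S(t,x^1)$. The orthonormal functions
\[
\varphi_k(t,x)=(2\pi)^{-d/2}\exp\big(iS(t,x^1)+ikx^2-ik^2t/2\big)
\]
satisfy $D\varphi_k=(w-iV)\varphi_k$. Their Slater determinant thus solves \eqref{eq:lin} and has density $\rho$. By Theorem \ref{th:main}(i), it is the solution of \eqref{eq:main}.
\end{proof}

In this example, the real correction $-V$ enforces the same density for all times. So does the oblique correction for every $\kappa>0$, since the Cole--Hopf transform turns \eqref{eq:HJ} into a linear heat equation.

\end{document}
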